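# Three-dimensional normal semigroup rings: tangent cones, syzygies and the Koszul property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chase, Fiorindo, Holleben, Marangone, Nguyễn, Seceleanu and Singh described the tangent cones, Gröbner bases and Betti numbers of two-dimensional normal affine semigroup rings. We extend this description to all three-dimensional normal affine semigroup rings. The tangent cone is always Cohen–Macaulay and has the same Betti numbers as the ring. One combinatorial invariant determines exactly how long its resolution stays linear and whether it is Koszul. We then disprove the last open case, three variables, of the Davis–Erman–Martinova conjecture on weighted Veronese rings. The conjecture fails even for divisible weights, and it fails for almost all weights in any number $n\ge3$ of variables.

## 1. Introduction

Let $\Bbbk$ be any field. Let $M$ be an affine monoid without nonzero units, $H$ its set of irreducible elements, and $s=|H|$. Put
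$$Q=\Bbbk[t_h:h\in H],\qquad S=\Bbbk[M]=Q/J,\qquad G=\operatorname{gr}_{\mathfrak m}S=Q/J^*,$$
where $\mathfrak m$ is the monomial maximal ideal. Following [HRW], $S$ is called *Koszul* if $G$ is. For $w\in\mathbb Z_{>0}^n$, the weighted Veronese ring $V_{w,e}$ is the semigroup ring of
$$M_{w,e}=\{u\in\mathbb N^n: e\mid w\cdot u\}.$$

### Previously known results

**Dimension two.** Let $S$ be normal of dimension two. The main theorem of [C+] gives a determinantal presentation, a Gröbner basis of minimal generators, the formula $\beta_i(S)=i\binom{s-1}{i+1}$, and the Koszul property. For Veronese rings it also gives the graded Betti numbers and Hilbert series, and identifies $G$ with a fiber ring. Parts of this go back to [HRW] and [HW].

**Dimension three.** Both the determinantal and the Koszul property can fail [C+, §4]. Positive results cover special classes.

- Cohen–Macaulay semigroup rings of minimal multiplicity are Koszul [HRW].
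- Harris and Wehlau [HW] treat $V_{w,e}$ when $e\mid w_1+w_2+w_3$.
- For the cone over a lattice polygon with an interior lattice point and $b$ boundary lattice points, the ideal is quadratic if and only if $b\ge4$ [Ko]. It then has a quadratic Gröbner basis [BGT]. Property $N_p$ holds if and only if $b\ge p+3$ (Hering and Schenck, using Gallego–Purnaprajna; see [CCDL, §1]).

**Large Veronese rings.** Davis, Erman and Martinova conjectured that $V_{w,e}$ is Koszul for $e\gg0$ [DM, Conjecture 1.5]. Bruce [Br] disproved this for $n\ge4$. For $n=4$ she found counterexamples of lower density at least $3/(40\pi^2)\approx0.0076$. She left open the case $n=3$ and the case of *divisible* weights $1=w_1\mid w_2\mid\cdots\mid w_n$, and showed that her construction decides neither.

### New results

Let $M=C\cap\mathbb Z^3$, where $C$ is a pointed three-dimensional rational cone. The *sail* $\Gamma$ is the union of the bounded facets of $K=\operatorname{conv}(M\setminus0)$. It is a polyhedral disk.

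A simple closed curve in $\Gamma$ bounds a disk, and *encloses* the points of that disk not on the curve. A *cycle of $\Gamma$* is such a curve made of edges of $\Gamma$. Define

- $g$ = the number of lattice points in the interior of the disk $\Gamma$;
- $\ell$ = the least number of lattice points on a cycle of $\Gamma$ that encloses a lattice point, with $\ell=\infty$ if $g=0$.

**Theorem A.** *Let $S=\Bbbk[C\cap\mathbb Z^3]$.*

1. *Every power of $\mathfrak m$ is integrally closed, and $G$ is Cohen–Macaulay with Hilbert series*
$$\frac{1+(s-3)z+gz^2}{(1-z)^3}.$$

2. *$S$ and $G$ have the same $\mathbb Z^3$-graded Betti numbers over $Q$. For $i\ge1$ we have $\beta_{i,j}(G)=0$ unless $j\in\{i+1,i+2\}$, and*
$$\beta_{i,i+2}(G)\ne0\iff \ell-2\le i\le s-3.$$

3. *For $i\ge1$,*
$$\beta_{i,i+1}(G)-\beta_{i-1,i+1}(G)=i\binom{s-2}{i+1}-g\binom{s-3}{i-1}.$$
*For $1\le i\le\ell-3$ this number equals $\beta_i(S)$, and the multigraded Betti numbers are given by (3.1) below.*

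4. *The following are equivalent: (a) $G$ is Koszul; (b) $J^*$ is generated by quadrics; (c) $J^*$ has a quadratic Gröbner basis; (d) $\ell\ge4$.*

   *In that case $J$ has a Gröbner basis of $\binom{s-2}{2}-g$ binomials that generate it minimally, and*
$$\sum_i\beta_i^S(\Bbbk)z^i=\frac{(1+z)^3}{1-(s-3)z+gz^2}.$$

Adjoining a variable to a two-dimensional ring gives a ring with $g=0$. In that case Theorem A recovers the Gröbner basis (for a suitable order), Betti number, Hilbert series and Koszul statements of [C+]. The determinantal statement cannot be extended, by [C+, §4]. When $\Gamma$ is a single polygon at height one, Theorem A recovers the three polygon theorems above. Part (1) fails in dimension four (Remark 2.3).

**Theorem B.**

1. *The Davis–Erman–Martinova conjecture is false in three variables, even for pairwise coprime or divisible weights. Neither $V_{(1,5,12),\,12m+3}$ for $m\ge1$ nor $V_{(1,13,65),\,65m+35}$ for $m\ge0$ is Koszul.*

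2. *For $n=3$ and $e\ge12(\max_i w_i)^2$, whether $V_{w,e}$ is Koszul depends only on $e$ modulo $\operatorname{lcm}(w)$.*

3. *Fix $n\ge3$ and $\varepsilon>0$. For all but $o(N^n)$ vectors $w\in\{1,\dots,N\}^n$, the set of $e$ for which $V_{w,e}$ is Koszul has upper density at most $\varepsilon$.*

4. *Let $n$ be arbitrary. Suppose the weights lie in at most three classes modulo $e$, and let $w'$ consist of one weight from each class. Then $V_{w,e}$ is Koszul if and only if $V_{w',e}$ is. With at most two classes it is always Koszul.*

## 2. Normal forms and the tangent cone

For any $M$, the *fiber* of $u\in M$ is the set of monomials $t_{h_1}\cdots t_{h_m}$ with $\sum h_i=u$. We call $m$ the *length*, and write $\operatorname{ord}(u)$ for the maximal length in the fiber. A monomial of maximal length maps to the initial form of $x^u$ in $G$. All other monomials in the fiber map to zero.

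Call a monomial order on $Q$ *adapted* if the least monomial of every fiber has maximal length. For such an order,
$$\operatorname{in}(J)=\operatorname{in}(J^*)=\operatorname{span}\{\text{monomials that are not least in their fiber}\}.\tag{2.1}$$
Indeed, each such monomial is an initial term of both ideals, and the least monomials map to bases of $S$ and $G$.

From here through Section 4, $M=C\cap\mathbb Z^3$. We have $K=\operatorname{conv}(H)+C$. If $\lambda\ge\alpha$ is a facet inequality of $K$, there are two possibilities. Either $\lambda$ is positive on $C\setminus0$, the facet is bounded and $\alpha>0$; or $\lambda$ vanishes at a nonzero point of $M$ and $\alpha=0$.

From now on "facet" means bounded facet. Let $\lambda_F$ be the linear form equal to $1$ on the facet $F$, and put $\nu=\min_F\lambda_F$. Then
$$K=\{u\in C:\nu(u)\ge1\},\qquad \Gamma=\{u\in C:\nu(u)=1\}.$$
The function $\nu$ is superadditive, and within $C$ it equals $\lambda_F$ exactly on $\operatorname{cone}(F)$. Hence $\operatorname{ord}\le\nu$, and every nonzero $u\in M$ with $\nu(u)<2$ is irreducible. Radial projection identifies $\Gamma$ with a cross-section of $C$.

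Put $A=\Gamma\cap\mathbb Z^3\subseteq H$ and $B=H\setminus A$. A *triangulation* $T$ will always mean a triangulation of $\Gamma$ that refines the facets and has vertex set $A$. A *diagonal* is an edge of $T$ not contained in an edge of $\Gamma$.

Call $T$ *regular* if, for some $\omega:A\to\mathbb R$, the piecewise affine interpolation of $\omega$ is strictly convex across every diagonal. Equivalently, $\omega$ induces $T$ as a regular subdivision on each facet [DRS, §2.3]. Regular triangulations exist: take a small generic perturbation of the values of a positive definite quadratic form.

For a triangle $\tau=abc$ of $T$, let $\operatorname{Box}(\tau)$ be the set of nonzero lattice points $\alpha a+\beta b+\gamma c$ with $\alpha,\beta,\gamma\in[0,1)$. The reflection argument below is familiar from Sebő's work on three-dimensional Hilbert bases [Se].

**Lemma 2.1.** *Every $q\in\operatorname{Box}(\tau)$ lies in the interior of $\operatorname{cone}(\tau)$ and satisfies $1<\nu(q)<2$.*

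*Proof.* We have $\nu(q)=\alpha+\beta+\gamma\ge1$. Equality is impossible because the only lattice points of $\tau$ are its vertices. If $\gamma=0$, then $a+b-q\in M\setminus0$ has $\nu<1$, which is impossible. So all three coefficients are positive. Then $a+b+c-q\in\operatorname{Box}(\tau)$, which gives $3-\nu(q)>1$. ∎

Given $u\in M$, write it in terms of the vertices of the smallest simplex of $T$ whose cone contains it. Separate the coefficients into integer and fractional parts. By Lemma 2.1, $u$ has exactly one expression of one of the following kinds, which we call its *normal form*:

- a nonnegative integer combination of the vertices of a simplex of $T$;
- a point of some $\operatorname{Box}(\tau)$ plus a nonnegative integer combination of the vertices of $\tau$.

It follows that $B$ is the disjoint union of the sets $\operatorname{Box}(\tau)$. For $q\in B$, write $\tau_q$ for its triangle. The normal form has $\lfloor\nu(u)\rfloor$ summands, so
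$$\operatorname{ord}(u)=\lfloor\nu(u)\rfloor.\tag{2.2}$$

The normal forms are exactly the monomials outside the ideal $I_T\subseteq Q$ generated by

- the Stanley–Reisner monomials of $T$;
- the products $t_qt_{q'}$ for $q,q'\in B$, including squares;
- the products $t_qt_a$ for $q\in B$ and $a\in A\setminus\tau_q$.

**Lemma 2.2.** *If $T$ is regular, there is an adapted order with $\operatorname{in}(J)=\operatorname{in}(J^*)=I_T$.*

*Proof.* Extend $\omega$ to $C$, linearly on the cone over each triangle. Choose an integral linear form $\delta$ that is positive on $C\setminus0$. Order the monomials $t_{h_1}\cdots t_{h_m}$ by comparing the tuples
$$\Big(\sum\delta(h_i),\ -m,\ -\sum\nu(h_i),\ \sum\omega(h_i),\ \#\{i:h_i\in B\}\Big)$$
lexicographically, and break ties by any monomial order. We show that the normal form of $u$ is least in its fiber.

Choose a triangle $\tau$ and a facet $F\supseteq\tau$ with $u\in\operatorname{cone}(\tau)$. The first entry is constant on the fiber. The normal form minimizes the second by (2.2).

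Next, $\sum\nu(h_i)\le\lambda_F(u)$, with equality exactly when all $h_i$ lie in $\operatorname{cone}(F)$. In that case convexity gives $\sum\omega(h_i)\ge\omega(u)$, with equality exactly when all $h_i$ lie in $\operatorname{cone}(\tau)$. The normal form attains both equalities. Among factorizations inside $\operatorname{cone}(\tau)$, it is the only one with at most one factor from $B$. Now apply (2.1). ∎

**Proof of Theorem A(1).** By (2.2), $\mathfrak m^j$ is spanned by the $x^u$ with $u\in jK\cap\mathbb Z^3$, so it is integrally closed.

Let $\Bbbk[T]$ be the Stanley–Reisner ring of $T$. There is an exact sequence of $Q$-modules
$$0\to\bigoplus_{q\in B}t_q\,\Bbbk[t_a:a\in A\cap\tau_q]\to Q/I_T\to\Bbbk[T]\to0.\tag{2.3}$$
Each summand on the left is Cohen–Macaulay of dimension three. So is $\Bbbk[T]$, by Reisner's criterion, because $T$ is a disk. Hence $Q/I_T$ is Cohen–Macaulay. Taking $T$ regular, Lemma 2.2 shows that $G$ is too.

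By Euler's formula, $T$ has $2|A|+g-3$ edges and $|A|+g-2$ triangles. Its $h$-vector is therefore $(1,|A|-3,g)$. The left term of (2.3) contributes $|B|z/(1-z)^3$, which gives the stated series. ∎

**Remark 2.3.** In dimension four, $G$ need not be Cohen–Macaulay. Take $p=\frac15(1,1,1,2)$ and $M=\mathbb R^4_{\ge0}\cap(\mathbb Z^4+\mathbb Zp)$. The irreducibles are the unit vectors $\epsilon_i$, the point $p$, and $q=\frac15(3,3,3,1)$. The relations $5p=\epsilon_1+\epsilon_2+\epsilon_3+2\epsilon_4$ and $2q=\epsilon_1+\epsilon_2+\epsilon_3+p$ show that the $t_{\epsilon_i}$ form a system of parameters of $G$. But $q+\epsilon_4=3p$, so $t_qt_{\epsilon_4}=0$ in $G$.

**Remark 2.4.** For $S=V_{w,e}$, let $I=\mathfrak m\,\Bbbk[x_1,\dots,x_n]$. A monomial $x^u$ is a minimal generator of $I^j$ exactly when $u\in M_{w,e}$ and $\operatorname{ord}(u)=j$. So $G$ is the fiber ring of $I$, as in [C+], and Theorem A describes these fiber rings when $n=3$.

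## 3. Syzygies

This section proves Theorem A(2) and (3).

### Comparing $S$ and $G$

By part (1), $G$ has regularity at most two, and at most one if $g=0$. Since $J^*$ contains no linear forms, $\beta_{i,j}(G)=0$ for $i\ge1$ unless $j\in\{i+1,i+2\}$.

Let $V$ be the span of the variables. Filter the Koszul complex $\bigwedge^\bullet V\otimes S$ by the subcomplexes with terms $\bigwedge^iV\otimes\mathfrak m^{j-i}$. The filtration is finite in each $\mathbb Z^3$-degree, and the associated graded complex is the Koszul complex of $G$.

The resulting spectral sequence starts at $\operatorname{Tor}^Q_i(G,\Bbbk)_j$ and converges to $\operatorname{Tor}^Q_i(S,\Bbbk)$. Its differentials go from $(i,j)$ to $(i-1,j+r)$ with $r\ge1$. They raise $j-i$ by at least two, so they all vanish. Thus $S$ and $G$ have the same $\mathbb Z^3$-graded Betti numbers.

### The canonical module

To determine when $\beta_{i,i+2}(G)\neq0$, we may assume $g>0$. We use duality, as is done for polygons in [CCDL].

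By (2.2), the extended Rees algebra $\mathcal R=\bigoplus_{j\in\mathbb Z}\mathfrak m^j\theta^j$ is the normal semigroup ring of the pointed cone $\{(u,j):u\in C,\ j\le\nu(u)\}$. By the Danilov–Stanley theorem [BH, Theorem 6.3.5], its canonical module is spanned by the interior lattice points. These are the $(u,j)$ with $u\in\operatorname{int}C$ and $j<\nu(u)$.

Since $G=\mathcal R/(\theta^{-1})$, reduction modulo $\theta^{-1}$ gives the canonical module $\Omega$ of $G$, up to a shift. It has a basis $y^u$, for $u\in\operatorname{int}C\cap\mathbb Z^3$, with $\deg y^u=\lceil\nu(u)\rceil$. This is the correct shift because, by part (1), $\Omega$ starts in degree one.

In particular, $\Omega_1$ has a basis indexed by the $g$ interior lattice points $p$ of $\Gamma$. The product $t_hy^p$ is nonzero exactly when $\nu(h+p)=2$. That is,
$$t_hy^p=\begin{cases}y^{h+p}&\text{if $h$ and $p$ lie in a common facet,}\\0&\text{otherwise.}\end{cases}$$

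Dualizing the minimal resolution of $G$ gives $\beta_{i,i+2}(G)=\dim Z_{s-3-i}$, where
$$Z_r=\operatorname{Tor}_r^Q(\Omega,\Bbbk)_{r+1}=\ker\Big(\bigwedge\nolimits^rV\otimes\Omega_1\to\bigwedge\nolimits^{r-1}V\otimes\Omega_2\Big).$$
The next proposition therefore completes part (2).

**Proposition 3.1.** *$Z_r\ne0$ if and only if $0\le r\le s-1-\ell$.*

*Proof. Nonvanishing.* Take a cycle of $\Gamma$ with $\ell$ lattice points that encloses a lattice point. Let $D$ be its disk and $p_1,\dots,p_m$ all the enclosed lattice points. Every facet containing a $p_j$ lies in $D$, so $t_hy^{p_j}=0$ for $h\in H\setminus D$. Also $t_{p_i}y^{p_j}=t_{p_j}y^{p_i}$. With $\xi=\bigwedge_{h\in H\setminus D}t_h$, the element
$$\sum_j(-1)^j\,t_{p_1}\wedge\dots\wedge\widehat{t_{p_j}}\wedge\dots\wedge t_{p_m}\wedge\xi\otimes y^{p_j}$$
is therefore a nonzero element of $Z_{s-1-\ell}$. Contraction with a linear functional on $V$ anticommutes with the Koszul differential. Suitable contractions give nonzero elements of all earlier $Z_r$.

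*Vanishing.* We may assume $\Bbbk$ is algebraically closed. Green's Linear Syzygy Theorem ([Gr]; [Ei, Theorem 7.1]), applied to the module $\Omega$ with lowest nonzero piece $\Omega_1$, states that
$$Z_r\ne0\ \Longrightarrow\ r\le\max(\dim\Omega_1-1,\ \dim R),$$
where $R$ is the affine variety of tensors $v\otimes y\in V\otimes\Omega_1$ with $vy=0$. The cycle $\partial\Gamma$ shows that $\ell\le s-g$, so $\dim\Omega_1-1\le s-1-\ell$. It remains to bound $\dim R$.

Suppose $v=\sum v_ht_h$ annihilates $y=\sum_{p\in P}c_py^p$, where $P\neq\emptyset$ and all $c_p\ne0$. For a facet $F$, the terms of $vy$ with exponent in $2F$ give the Laurent polynomial identity
$$\Big(\sum_{h\in F\cap A}v_hx^h\Big)\Big(\sum_{p\in F\cap P}c_px^p\Big)=0.$$
Let $Y$ be the union of the facets that meet $P$. It follows that $v_h=0$ for all $h\in Y\cap A$. So the tensors with a given $P$ lie in a variety of dimension at most $|P|+s-|Y\cap A|-1$. It suffices to show that $Y\setminus P$ contains at least $\ell$ lattice points.

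The mod 2 boundary of $Y$ avoids $P$, since an edge of $\Gamma$ through a point of $P$ lies in two facets of $Y$. This boundary is an edge-disjoint union of cycles of $\Gamma$. Since $H_2(\Gamma;\mathbb Z/2)=0$, the disks of these cycles sum to $Y$ modulo 2. Hence one of the cycles encloses a point of $P$. It lies in $Y\setminus P$ and has at least $\ell$ lattice points. ∎

### The formulas

The first formula of part (3) follows by taking the coefficient of $z^{i+1}$ in
$$\sum_{i,j}(-1)^i\beta_{i,j}(G)z^j=(1+(s-3)z+gz^2)(1-z)^{s-3}.$$

For the multigraded version, fix any triangulation $T$. For $X\subseteq H$, let $\Sigma X$ be the sum of its elements. Let $\chi(X)$ be the Euler characteristic of the subcomplex of $T$ induced on $X\cap A$, taken to be $0$ if that set is empty.

The rings $G$ and $Q/I_T$ have the same $\mathbb Z\times\mathbb Z^3$-graded Hilbert series. By (2.3), its numerator over $\prod_h(1-zx^h)$ is
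$$\sum_{X\subseteq H}(-z)^{|X|}(1-\chi(X))\,x^{\Sigma X}+\sum_{q\in B}zx^q\prod_{h\in H\setminus\tau_q}(1-zx^h).$$
Setting $z=1$ gives the multigraded Hilbert series of $S$. For $1\le i\le\ell-3$ we have $\beta_{i-1,i+1}(G)=\beta_{i,i+2}(G)=0$. Comparing coefficients gives
$$\beta_{i,u}(S)=\sum_{\substack{X\subseteq H,\ |X|=i+1\\ \Sigma X=u}}(\chi(X)-1)+\#\{(q,X):q\in B,\ X\subseteq H\setminus\tau_q,\ |X|=i,\ q+\Sigma X=u\}.\tag{3.1}$$
This proves part (3). ∎

For a two-dimensional ring with a variable adjoined, $B=\emptyset$ and $T$ is the cone over a path. Sets containing the apex contribute zero. For the other sets, $\chi(X)-1$ is the gap number of [C+].

## 4. The Koszul criterion

The main step is the following existence theorem. For a single polygon it is due to [BGT]. Removing separating triangles by edge flips is a standard idea for planar graphs (see [BKK]). Here the flips must also respect the facets and preserve regularity.

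**Theorem 4.1.** *If $\ell\ge4$, then $\Gamma$ has a regular triangulation in which no 3-cycle encloses a vertex.*

*Proof.* For a triangulation $T$, let $E(T)$ be the set of vertices enclosed by some 3-cycle of $T$. Choose a regular $T$, with heights $\omega$, that minimizes $|E(T)|$. Suppose $E(T)\ne\emptyset$. Among the 3-cycles that enclose a vertex, choose one, $abc$, whose disk $D$ is maximal under inclusion. Let $E$ be the set of vertices it encloses. We will lower the heights on $E$ until a side of $abc$ flips.

Under radial projection to a cross-section of $C$, edges become straight segments and $D$ becomes a straight triangle. This has two consequences.

**(i)** No vertex outside $D$ is adjacent to all of $a,b,c$. Indeed, of four points joined pairwise by noncrossing segments, one lies inside the triangle on the other three. That triangle would strictly contain $D$.

**(ii)** Call a two-dimensional intersection $F\cap D$, with $F$ a facet, a *piece*. Each piece is convex and is a union of triangles of $T$. Each of $a,b,c$ is a vertex of any piece containing it, since it is an extreme point of the projection of $D$.

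*Step 1: lowering the heights.* Since $\ell\ge4$, at least one side of $abc$ is a diagonal. For each such side $\sigma$, let $F_\sigma$ be its facet and $\tau_\sigma$ the adjacent triangle outside $D$. The third vertex of $\tau_\sigma$ lies outside $D$. The third vertex of the other adjacent triangle lies in $E\cap F_\sigma$.

Let $f_\sigma$ be the affine function on $F_\sigma$ that agrees with $\omega$ at the vertices of $\tau_\sigma$. Consider the positive numbers
$$\omega(p)-f_\sigma(p),\qquad \sigma\text{ a diagonal side},\quad p\in E\cap F_\sigma.$$
As linear forms in $\omega$, they are pairwise distinct. Each form involves exactly one point of $E$, so it determines $p$. By (i), two different triangles $\tau_\sigma$ share only one vertex, and $p$ is not an affine combination of that vertex alone. So the form also determines $\sigma$.

After perturbing $\omega$, we may therefore assume that the minimum $\rho$ of these numbers is attained only once, say at $(ab,p)$. Write $\tau_{ab}=abd$ and put $\omega_0=\omega-\rho\mathbf 1_E$. Then:

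**(iii)** For each diagonal side $\sigma$ we have $f_\sigma\le\omega_0$ on $F_\sigma\cap A$. Equality holds exactly at the vertices of $\tau_\sigma$ and, when $\sigma=ab$, at $p$.

**(iv)** Every lattice point of a piece is a vertex of the regular subdivision of that piece induced by $\omega_0$.

For $a,b,c$, claim (iv) follows from (ii). For $x\in E$, take an affine function that equals $\omega$ at $x$ and is smaller than $\omega$ at all other lattice points of the piece. Subtracting $\rho$ gives such a function for $\omega_0$.

By (iii) and (iv), $abp$ is a triangular cell of the subdivision of $F_{ab}\cap D$, and it contains no other lattice points. The points $p$ and $d$ lie on opposite sides of the line $ab$.

*Step 2: the quadrilateral $apbd$ is strictly convex.* Suppose not. After possibly exchanging $a$ and $b$, there is a convex combination
$$a=\beta b+\pi p+\delta d,\qquad \beta\ge0,\quad \pi,\delta>0.$$
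Every face of $K$ containing $a$ contains the points with positive coefficient.

If $ac$ lies in an edge of $\Gamma$, that edge contains $p$ and $d$, with $a$ between them. The segments $ap$, $ad$ and $ac$ have no interior lattice points. Hence $c\in\{p,d\}$, which is false.

If $ac$ is a diagonal, then $F_{ac}$ contains the points with positive coefficient. By (iii), $f_{ac}\le\omega_0=f_{ab}$ at these points, with strict inequality at $p$. Hence $f_{ac}(a)<f_{ab}(a)$. But both sides equal $\omega(a)$, a contradiction.

*Step 3: the flip.* Choose a generic $\omega'$ very close to $\omega_0$, such that $\omega'(p)$ lies below the affine function interpolating $\omega'$ at $a,b,d$. On each piece, $\omega'$ induces a triangulation using all lattice points, and $abp$ remains a cell. Together with the triangles of $T$ outside $D$, these form a triangulation of $\Gamma$. By Step 2 we may replace $abp,abd$ by $apd,bpd$. Call the result $T'$.

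The heights $\omega'$ are strictly convex across every diagonal of $T'$:

- across $pd$, by the choice of $\omega'(p)$;
- across any of $ap,bp,ad,bd,ac,bc$ that is a diagonal, by the strict inequalities in (iii) and continuity;
- across the remaining diagonals in $D$, because they are interior to pieces;
- across the remaining diagonals outside $D$, because the adjacent triangles belong to $T$ and $\omega_0=\omega$ at their vertices.

So $T'$ is regular.

*Step 4: $E(T')\subseteq E(T)\setminus\{p\}$.* Let $Z$ be a 3-cycle of $T'$. Note that $pd$ is the only edge of $T'$ joining $E$ to a vertex outside $D$.

If $Z$ uses $pd$, its third vertex is one of $a,b,c$, and (i) excludes $c$. So $Z$ bounds a triangle of $T'$ and encloses no vertex.

If $Z$ avoids $pd$ and has a vertex in $E$, then its disk lies in $D$. So it encloses only vertices in $E$. It cannot enclose $p$, since its disk would then contain the edge $pd$.

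If $Z$ has no vertex in $E$, it is a 3-cycle of $T$ that misses the interior of $D$. It differs from $abc$ because $ab$ is not an edge of $T'$. If it enclosed $p$, its disk would strictly contain $D$, contrary to maximality.

Thus $|E(T')|<|E(T)|$, a contradiction. ∎

**Proof of Theorem A(4).** The implications (c)⇒(a)⇒(b) are standard. If $\ell=3$, then $s\ge4$ and $\beta_{1,3}(G)\ne0$ by part (2). This proves (b)⇒(d).

Suppose $\ell\ge4$, and take $T$ from Theorem 4.1. Every 3-cycle of $T$ bounds a triangle. No four vertices are pairwise adjacent, since one would be enclosed by the other three. So all minimal nonfaces of $T$ have two elements, and $I_T$ is generated by quadrics. Lemma 2.2 gives (c).

The reduced Gröbner basis of $J$ then consists of binomials, and their number is
$$\dim(I_T)_2=\beta_1(G)=\beta_1(S)=\binom{s-2}2-g.$$
So they generate $J$ minimally.

Finally, filter the normalized bar complex of $S$ by total $\mathfrak m$-adic order. This gives a spectral sequence from $\operatorname{Tor}^G_i(\Bbbk,\Bbbk)_j$ to $\operatorname{Tor}^S_i(\Bbbk,\Bbbk)$. As in Section 3, its differentials raise $j-i$. They vanish because $G$ is Koszul. So $S$ and $G$ have the same Poincaré series, namely $1/\operatorname{HS}_G(-z)$. ∎

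## 5. Weighted Veronese rings

An *obstruction* in a monoid is a triple of distinct irreducible elements $a,b,c$ such that, up to the order of summands:

- each of $a+b$, $a+c$, $b+c$ has only one expression as a sum of two nonzero elements;
- $a+b+c$ has a second expression as a sum of three nonzero elements.

This is a variant of the cubic obstructions in [C+] and [Br]. Those use only monomials of degree exactly $e$, and for three fixed weights they exist for only finitely many $e$ [Br, §2]. We allow generators of different degrees.

**Lemma 5.1.** *If an affine monoid $M$ has an obstruction, then $\Bbbk[M]$ is not Koszul. The converse holds if $M$ is normal of rank three.*

*Proof.* Each of $t_at_b$, $t_at_c$, $t_bt_c$ is alone in its fiber, so it occurs in no element of $J^*$. Hence $t_at_bt_c$ occurs in no element of $Q_1J_2^*$. Its fiber contains another monomial of length at least three, so it does occur in an element of $J_3^*$. Thus $J^*$ is not generated by quadrics.

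Conversely, suppose $M$ is normal of rank three and $\Bbbk[M]$ is not Koszul. Then $\ell=3$ by Theorem A. Let $a,b,c$ be the lattice points of a cycle attaining $\ell$.

The segment $[a,b]$ is a face of $K$ with no other lattice points. If $a+b=u+v$ with $u,v\in M\setminus0$, then $u$ and $v$ lie on this face, so $\{u,v\}=\{a,b\}$. The same holds for the other two pairs. The cycle encloses a lattice point, so $abc$ is not a triangle of any triangulation. Hence the normal form of $a+b+c$ is a different factorization, of length at least three. Grouping its terms gives the second expression. ∎

An obstruction in $M_{w,e}$ remains one when more variables are added, since no summand of $a+b+c$ can involve the new variables.

### Proof of Theorem B(1)

Record $u\in M_{w,e}$ as $(u_1,u_2;k)$, where $k=k(u)=w\cdot u/e$. Nonzero elements have $k\ge1$. Consider the following elements.

| | $w=(1,5,12)$, $e=12m+3$ | $w=(1,13,65)$, $e=65m+35$ |
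|---|---|---|
| $a$ | $x^3z^m\leftrightarrow(3,0;1)$ | $x^5z^{2m+1}\leftrightarrow(5,0;2)$ |
| $b$ | $y^3z^{m-1}\leftrightarrow(0,3;1)$ | $xy^3z^{3m+1}\leftrightarrow(1,3;3)$ |
| $c$ | $z^{4m+1}\leftrightarrow(0,0;4)$ | $z^{13m+7}\leftrightarrow(0,0;13)$ |
| $p$ | $xyz^{2m}\leftrightarrow(1,1;2)$ | $x^2yz^{6m+3}\leftrightarrow(2,1;6)$ |

In both cases $a+b+c=3p$. We list the possible summands of this element.

In the first case $u_1+5u_2\equiv3k\pmod{12}$, which determines $k$ modulo $4$. The solutions with $0\le u_1,u_2\le3$, each with its least positive $k$, are
$$(0,0;4),\ (3,0;1),\ (0,3;1),\ (1,1;2),\ (2,2;4),\ (3,3;2).$$

In the second case $u_1+13u_2\equiv35k\pmod{65}$. Equivalently, $u_1\equiv2u_2\pmod5$ and $k\equiv3u_1\pmod{13}$. The solutions with $0\le u_1\le6$ and $0\le u_2\le3$, each with its least positive $k$, are
$$(0,0;13),\ (5,0;2),\ (1,3;3),\ (2,1;6),\ (4,2;12),\ (6,3;5).$$

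In each list, only $a$ and $b$ have $k<k(a+b)$. So $a+b$ decomposes uniquely.

The only listed pairs $(u_1,u_2)$ that are componentwise at most the pair of $a$ are that pair and $(0,0)$. The same holds for $b$. Elements with pair $(0,0)$ are multiples of $c$, and $k(a),k(b)<k(c)$. Hence $a,b,c$ are irreducible, and $a+c$ and $b+c$ decompose uniquely.

So $a,b,c$ is an obstruction, and Lemma 5.1 applies. ∎

### Proof of Theorem B(2)

Let $n=3$ and $W=\max_i w_i$. For $\{i,j,l\}=\{1,2,3\}$, define the monoid
$$N_{i,e}=\{0\}\cup\{u\in\mathbb Z^3:\ u_j,u_l\ge0,\ \ w\cdot u\in e\mathbb Z_{>0}\}\ \supseteq\ M_{w,e}.$$
In the coordinates $(u_j,u_l,k)$, with $k=w\cdot u/e$, it is
$$\{0\}\cup\{(u_j,u_l,k)\in\mathbb N^2\times\mathbb Z_{>0}:\ w_ju_j+w_lu_l\equiv ke\!\!\pmod{w_i}\}.\tag{5.1}$$
This depends only on $e$ modulo $w_i$. So Theorem B(2) follows from the next criterion.

**Proposition 5.2.** *For $e\ge12W^2$, the ring $V_{w,e}$ is Koszul if and only if none of $N_{1,e},N_{2,e},N_{3,e}$ has an obstruction.*

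*Proof.* Call a triple $a,b,c\in N_{i,e}$ *$i$-small* if all its $j$- and $l$-coordinates are less than $2W$. For such a triple, every nonzero summand $v$ of $a+b+c$ in $N_{i,e}$ satisfies
$$w_jv_j+w_lv_l<12W^2\le w\cdot v.$$
So $v_i>0$ and $v\in M_{w,e}$. Hence an $i$-small triple is an obstruction in $N_{i,e}$ exactly when it is one in $M_{w,e}$. By Lemma 5.1, it remains to show that all obstructions in these monoids are small.

For $j\ne i$, put $\delta=w_j\epsilon_i-w_i\epsilon_j$, so that $w\cdot\delta=0$. Let $a,b$ be two members of an obstruction. The expressions
$$a+b=(a-\delta)+(b+\delta)=(a-2\delta)+(b+2\delta)$$
cannot both take place in the monoid, since uniqueness would force $a-\delta=b=a-2\delta$.

In $N_{i,e}$ this gives $b_j<2W$. So every obstruction there is $i$-small.

In $M_{w,e}$ it shows that $a_i\ge2W$ and $b_j\ge2W$ cannot both hold when $i\ne j$. Each of $a,b,c$ has some coordinate at least $e/(3W)\ge2W$. Hence each has exactly one coordinate that is at least $2W$, and it is in the same position $i$ for all three. So the obstruction is $i$-small. ∎

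### Proof of Theorem B(3)

Let $\mathcal X=\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ be the space of lattices in $\mathbb R^3$ up to scaling, with its invariant probability measure $\mu$. We use two published theorems.

- The group of positive diagonal matrices in $\mathrm{SL}_3(\mathbb R)$ acts ergodically on $(\mathcal X,\mu)$ [Mo].
- Let $\mathcal L_q$ be the set of sublattices of $\mathbb Z^3$ with cyclic quotient of order $q$. The uniform probability measures on $\mathcal L_q$ converge weakly to $\mu$ as $q\to\infty$. This is equidistribution of Hecke points [COU, EO].

The use of ergodicity to study faces of sails goes back to Kontsevich and Suhov [KS].

Let $U\subseteq\mathcal X$ be the set of lattices $\Lambda$ containing linearly independent $a,b,c\in\mathbb R^3_{>0}$ with the following properties:

- $(a+b+c)/3\in\Lambda$;
- the box $\{v:0\le v\le a+b\}$ meets $\Lambda$ only in $0,a,b,a+b$, and likewise for the other two pairs.

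The set $U$ is invariant under positive diagonal matrices. It is open because the boxes are compact.

To see that $U$ is nonempty, take the lattice generated by $a=(7,1,1)$, $b=(1,7,1)$, $c=(1,1,7)$ and $(3,3,3)$. All its coordinate sums are multiples of $9$. A lattice point of the box $0\le v\le(8,8,2)$ other than $0$ and $a+b$ has sum $9$. It therefore equals
$$(3,3,3)+i(4,-2,-2)+j(-2,4,-2)$$
for some integers $i,j$. The third coordinate forces $i+j=1$, and then the first forces $i\in\{0,1\}$. So the point is $a$ or $b$. The other two boxes are symmetric.

By ergodicity, $\mu(U)=1$. Since $U$ is open, the proportion $\eta(q)$ of $\mathcal L_q$ outside $U$ tends to $0$.

For $(w_1,w_2,e)\in(\mathbb Z/w_3)^3$, put
$$\Lambda=\{(u_1,u_2,k)\in\mathbb Z^3:\ w_1u_1+w_2u_2\equiv ke\!\!\pmod{w_3}\}.$$
Then $\Lambda\in\mathcal L_q$, where $q$ is the additive order of the triple. For $q\mid w_3$, each member of $\mathcal L_q$ arises from exactly $\varphi(q)$ triples. At most $q_0^4$ triples have order at most $q_0$. So for every $q_0$, the proportion of triples with $\Lambda\notin U$ is at most
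$$q_0^4/w_3^3+\sup_{q>q_0}\eta(q).$$
This proportion therefore tends to $0$ as $w_3\to\infty$. By Markov's inequality, for all but $o(w_3^2)$ pairs $(w_1,w_2)\in\{1,\dots,w_3\}^2$, at most $\varepsilon w_3$ classes of $e$ have $\Lambda\notin U$.

If $\Lambda\in U$, then $a,b,c$ is an obstruction in (5.1) with $i=3$. By Proposition 5.2 and Lemma 5.1, $M_{(w_1,w_2,w_3),e}$ has an obstruction for all large $e$ in that class. So $V_{w,e}$ is not Koszul for these $e$, whatever the remaining weights are.

Now let a largest weight of $w$ play the role of $w_3$. The number of exceptional vectors is at most $n\sum_{w_3\le N}o(w_3^{n-1})=o(N^n)$. ∎

### Proof of Theorem B(4)

We lift a Gröbner basis, in the spirit of [Sh]. Group the variables into $r\le3$ blocks by the residue of their weight. Let $\pi:\mathbb N^n\to\mathbb N^r$ sum the coordinates in each block. Put $M=M_{w',e}$ and $\widetilde M=M_{w,e}=\pi^{-1}(M)$. Every decomposition of $\pi(u)$ lifts to one of $u$. So the irreducibles of $\widetilde M$ are $\widetilde H=\pi^{-1}(H)$, and $\operatorname{ord}(u)=\operatorname{ord}(\pi(u))$.

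If $r=3$ and $\Bbbk[M]$ is not Koszul, then $M$ has an obstruction, and so does $\widetilde M$.

In all other cases $M$ has an adapted order with quadratic initial ideal, by the proof of Theorem A(4). When $r\le2$, apply that proof to $M\oplus\mathbb N^{3-r}$, which has $g=0$, and restrict the order. It suffices to construct such an order for $\widetilde M$.

Fix a total order on $H$. Order $\widetilde H$ first by image in $H$, and then so that lexicographically larger vectors come earlier. Compare monomials in the $t_h$, $h\in\widetilde H$, first by their images under $\pi$, using the adapted order. If the images agree, list the factors in order, and declare smaller the monomial with the earlier factor at the first difference. This tie-break is reverse lexicographic, so we obtain a monomial order. It is adapted because factorizations lift.

Let $t_{h_1}\cdots t_{h_m}$, with factors listed in order, lie in the fiber of $u$. Suppose each of its quadratic divisors is least in its own fiber. By lifting, the same holds for its image. So the image is the least monomial in the fiber of $\pi(u)$, and the sequence $\pi(h_1),\dots,\pi(h_m)$ is determined by $u$.

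Moreover, for $i<j$ there are no indices $\alpha<\beta$ in one block with $x_\beta\mid x^{h_i}$ and $x_\alpha\mid x^{h_j}$. Otherwise, exchanging these two variables would make $t_{h_i}t_{h_j}$ smaller. So within each block, the variables of $x^u$ are distributed in increasing order among $h_1,\dots,h_m$, in amounts prescribed by the $\pi(h_i)$.

The monomial is therefore determined by $u$. The least monomial of the fiber also has the assumed property, so the two coincide. By (2.1), the initial ideal is quadratic, and $V_{w,e}$ is Koszul. ∎
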